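\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qdet}{qdet}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\tB}{\widetilde{\mathbb{B}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\mnr}[2]{\!\left[{}^{#1}_{#2}\right]\!}

\title{A short proof of separation of variables for rational $\gl(N)$ spin chains in rectangular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
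Ryan and Volin showed that fused transfer matrices generate a basis of a rational $\gl(N)$ spin chain which diagonalises the B-operator and factorises the wave functions into Slater determinants of Baxter Q-functions. We give a short proof for every rectangular representation $(S^A)$, all twist eigenvalues, and all inhomogeneities with non-integer differences. The eigenvalues follow from a cyclicity property of the B-operator. Linear independence follows by increasing the rank and using the algebraic independence of power sums. The proof needs neither the Gelfand-Tsetlin basis of the Yangian nor completeness of the Bethe equations.
\end{abstract}

\section{Introduction}

To separate variables in a quantum integrable model is to find a basis in which the eigenvectors of the conserved charges are built from solutions of an equation in one variable. For rational $\gl(N)$ spin chains in rectangular representations, such a basis was found by Ryan and Volin \cite{RV1}. This paper gives a short proof of their theorem. We first fix conventions and state the result, and then compare with the existing arguments.

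We set $\hbar=1$. Let $\pi^\mu$ be the irreducible representation of $\gl(N)$ with Young diagram $\mu$, and put $\CP^\mu=\sum_{ij}E_{ij}\otimes\pi^\mu(E_{ji})$. Each site of the chain carries the representation $\CV$ with diagram $\nu=(S^A)$, where $1\le A\le N-1$. The monodromy matrix on $\CH=\CV^{\otimes L}$ is
\begin{equation}
T(u)=(u-\theta_L-\CP^\nu_L)\cdots(u-\theta_1-\CP^\nu_1)\,.
\end{equation}
We write $Q_\theta(u)=\prod_\alpha(u-\theta_\alpha)$ and assume that
\begin{equation}\label{generic}
\theta_\alpha-\theta_\beta\notin\ZZ\qquad\text{for }\alpha\neq\beta\,.
\end{equation}
The twist is the companion matrix with arbitrary eigenvalues $z_1,\dots,z_N$:
\begin{equation}\label{twist}
Ge_j=e_{j+1}+(-1)^{j-1}\chi_j\,e_1\,,\qquad e_{N+1}=0\,,
\end{equation}
where $\chi_j$ are the elementary symmetric polynomials in the $z_i$.

Let $P_{ab}$ permute two copies of $\CC^N$, and put $\sR_{ab}(u)=1-P_{ab}/u$. An \emph{RTT matrix} is an $N\times N$ matrix $M(u)$ of operators, rational in $u$, such that
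\[
\sR_{12}(u-v)M_1(u)M_2(v)=M_2(v)M_1(u)\sR_{12}(u-v)\,.
\]
Both $u-\CP^\mu$ and $T(u)$ are examples. We take the following standard facts as known.

\paragraph{Quantum minors \cite[Ch.~1]{Molev}.} The minors
\begin{equation}
M\mnr{i_1\dots i_k}{j_1\dots j_k}(u)=\sum_{\sigma\in\mathbb S_k}{\rm sgn}(\sigma)\,M_{i_{\sigma(1)}j_1}(u)\cdots M_{i_{\sigma(k)}j_k}(u-k+1)
\end{equation}
are antisymmetric in both sets of indices. The product of two RTT matrices acting on different spaces is an RTT matrix, and its minors obey the Cauchy-Binet formula. If $M$ is invertible and acts on $U$, the transposed operators $((M^{-1})_{ij})^t$ form an RTT matrix on $U^*$. The minor of size $N$ is denoted $\qdet M$. For $M(u)=u-\CP^\mu$ one has
\begin{equation}\label{qdet}
\qdet M(u+N-1)=\prod_{j=1}^N(u-\mu_j+j-1)\,.
\end{equation}
In particular, $\qdet T$ is a non-zero scalar polynomial.

\paragraph{Fusion \cite[Ch.~6]{Molev}.} Choose a standard tableau of shape $\mu$ with $m$ boxes and contents $c_1,\dots,c_m$. Its primitive idempotent $\Pi\in\CC[\mathbb S_m]$ satisfies $\sum_{l<k}P_{lk}\,\Pi=c_k\Pi$, and the space $U=\Pi(\CC^N)^{\otimes m}$ carries $\pi^\mu$. One has
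\begin{equation}\label{fusion}
\sR_{01}(u-c_1)\cdots\sR_{0m}(u-c_m)=1-\CP^\mu/u\qquad\text{on }\CC^N\otimes U\,.
\end{equation}
For a chain of any length, $T_U(v)=T_m(v+c_m)\cdots T_1(v+c_1)$ preserves $U\otimes\CH$, where the subscripts label auxiliary spaces. With $G_U=G^{\otimes m}|_U$, the fused transfer matrix is $\T_\mu(v)=\tr_U T_U(v)G_U$. For a single column it equals $\T_a=\sum_{|J|=a}(TG)\mnr{J}{J}$.

\paragraph{Determinant formula \cite{Ch,BR}.} All the $\T_\mu(v)$ commute. If $\mu'$ is the transposed diagram and $s\ge\mu_1$, then
\begin{equation}\label{CBR}
\T_\mu(v)=\det_{1\le i,j\le s}\T_{\mu'_j+i-j}(v+i-1)\,,
\end{equation}
where $\T_0=1$, and $\T_a=0$ for $a<0$ or $a>N$.

\bigskip
The B-operator in the companion frame is
\begin{equation}\label{Bdef}
\B(u)=\sum_{J_1,\dots,J_{N-1}}T\mnr{J_1}{1}(u)\;T\mnr{J_2}{1,\,J_1+1}(u+1)\cdots T\mnr{J_{N-1}}{1,\,J_{N-2}+1}(u+N-2)\,,
\end{equation}
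where $J_k$ runs over the $k$-element subsets of $\{1,\dots,N-1\}$. The original definition \cite{GLS,RV1} uses minors of $TG$ with lower indices $(J,N)$. It differs from \eqref{Bdef} only in normalisation, because $Ge_J\wedge Ge_N=\pm\chi_N\,e_1\wedge e_{J+1}$.

Let $\Lambda$ consist of one chain of Young diagrams $\mu_1^\alpha\subseteq\dots\subseteq\mu^\alpha_{N-A}\subseteq(S^A)$ for each site $\alpha$. The row lengths $\mu^\alpha_{kj}=\lambda^\alpha_{k+j-1,j}$ are exactly the free entries of a Gelfand-Tsetlin pattern $(\lambda^\alpha_{ij})$ with top row $(S^A)$. Hence there are $\dim\CH$ choices of $\Lambda$. Let $\bra0\in\CH^*$ be dual to the lowest-weight vector, and put
\begin{equation}\label{Lambda}
\bra\Lambda=\bra0\prod_{\alpha=1}^L\prod_{k=1}^{N-A}\T_{\mu_k^\alpha}(\theta_\alpha)\,,\qquad x^\alpha_{kj}=\theta_\alpha+\mu^\alpha_{kj}-j+1\,.
\end{equation}
We also use the rescaled covectors
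\begin{equation}
\bra{\mathbf x}=\frac{\bra\Lambda}{\prod_{\alpha,k}\Phi_{\mu_k^\alpha}(\theta_\alpha)}\,,\qquad
\Phi_\mu(\theta)=\prod_{j=1}^A\prod_{r=1}^{\mu_j}Q_\theta(\theta+r-j-S)\,,
\end{equation}
where the denominator is non-zero by \eqref{generic}.

Finally, let $\ket\tau$ be a common eigenvector of the transfer matrices, with eigenvalues $\T^\tau_\mu$. Its Baxter equation is
\begin{equation}\label{Baxter}
\sum_{a=0}^N\frac{(-1)^a\,\T_a^\tau(u)}{\prod_{r=0}^{a-1}Q_\theta(u-r-S)}\;\hat q(u+1-a)=0\,.
\end{equation}
The Q-functions used in \cite{RV1} are its twisted polynomial solutions $\hat q_i=z_i^uq_i(u)$; see \cite{MTV1,FLMS} for their construction. Our argument applies to any entire solutions. For a family of $A$ solutions labelled by $i\in I$, write $\hat q_I(u)=\det_{i\in I,\,1\le j\le A}\hat q_i(u-j+1)$.

\medskip
\noindent{\bf Theorem.} {\it
\begin{enumerate}
\item[(a)] The covectors $\bra\Lambda$ do not depend on $z_1,\dots,z_N$.
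\item[(b)] They are eigenvectors of $\B$:
\[
\bra\Lambda\B(u)=\beta(u)\prod_{\alpha=1}^L\prod_{k=1}^{N-A}\prod_{j=1}^A(u-x^\alpha_{kj})\,\bra\Lambda\,,
\]
where $\beta(u)=\prod_{r=A}^{N-2}Q_\theta(u+r)^{N-1-r}\prod_{r=0}^{A-2}Q_\theta(u-S+r)^{A-1-r}$.
\item[(c)] They form a basis of $\CH^*$.
\item[(d)] Every common eigenvector can be normalised by $\braket{0|\tau}=1$. Then, for any $A$ entire solutions of \eqref{Baxter},
\begin{equation}\label{wave}
\boxed{\ \braket{\mathbf x|\tau}=\prod_{\alpha=1}^L\prod_{k=1}^{N-A}\frac{\det_{i\in I,\,1\le j\le A}\hat q_i(x^\alpha_{kj})}{\hat q_I(\theta_\alpha)}\ }
\end{equation}
If some $\hat q_I(\theta_\alpha)$ vanishes, the identity holds with the denominators cleared.
\end{enumerate}}

The B-operator goes back to Sklyanin \cite{Skl1,Skl2}. Its higher-rank versions are due to Smirnov \cite{Smi} and to Gromov, Levkovich-Maslyuk and Sizov \cite{GLS}. The idea of generating a basis by transfer matrices is due to Maillet and Niccoli \cite{MN}. Ryan and Volin connected the two in \cite{RV1}, using a graphical computation with fused R-matrices and a nested induction on shortening conditions. They established (c) when the spectrum of $\B$ is simple, and otherwise related it to completeness of the Bethe equations. Their second paper \cite{RV2} closed this gap and treated arbitrary representations. It is the only complete proof known to us. It uses the Gelfand-Tsetlin basis of the Yangian, embedding morphisms between chains of different rank, and a singular limit in auxiliary twist parameters.

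Our proof rests on three observations.
\begin{itemize}
\item Up to a quantum determinant, $\B$ is the $N$-th power of one operator on an exterior algebra. Regrouping the factors of this power shows what happens to $\B$ when a site is moved through the twist. This gives (b).
\item If the transfer matrices in \eqref{Lambda} are applied in a suitable order, one sees directly that $\bra\Lambda$ depends neither on the twist nor on the rank $N$. This gives (a).
\item A linear relation among the $\bra\Lambda$ would therefore hold for all large $N$. It would force a polynomial relation among the first $LAS$ power sums in $LAS$ variables. This gives (c).
\end{itemize}
Section 2 is devoted to the first observation, and section 3 proves the theorem. No result of \cite{RV1,RV2} is assumed.

\section{Cyclicity of $\B$}

For any RTT matrix $M$, define $\B[M]$ by \eqref{Bdef} with $M$ in place of $T$, and put
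\[
\tB[M]=\B[M](u)\,\qdet M(u+N-1)\,.
\]
Let $M$ act on a space $\CW$. We attach an extra site $U$, carrying $\pi^\mu$, with Lax matrix
\begin{equation}\label{Lax}
\CL(u)=1-\frac{\CP^\mu}{u-\theta}\,,\qquad
f_\mu(u)\equiv\qdet\CL(u+N-1)=\prod_{j}\frac{u-\theta-\mu_j+j-1}{u-\theta+j-1}\,.
\end{equation}
The site can be placed at either end of the chain, and we wish to compare $\tB[\CL M]$ with $\tB[M\CL]$.

\subsection{The $N=2$ case}

Here $\B[M]=M_{11}$. Take $U=\CC^2$ and the covector $\bra2$ on it. Then $\bra2G=\bra1$, and
\[
\bra2(M\CL)_{11}=\bra2M_{11}\,,\qquad \bra1(\CL M)_{11}=\frac{u-\theta-1}{u-\theta}\,\bra1M_{11}\,.
\]
Thus carrying the site through the twist multiplies $\B$ by $f_\mu$, provided the site did not start with the index $1$.

In general, we say that a covector $\bra\Psi$ on $U\otimes\CW$ \emph{avoids} $1$ if $\bra\Psi\pi^\mu(E_{11})=0$. This means that it can be written without the index $1$ in any of the $m$ tensor factors of $U$. Acting from the right, $E_{ji}$ replaces an index $j$ by $i$. Therefore, for such a covector,
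\begin{equation}\label{avoid}
\bra\Psi\CL_{i1}=\delta_{i1}\bra\Psi\,,\qquad\text{and}\qquad\bra\Psi\CL_{ij}\ \text{ avoids $1$ whenever } i\ne1\,.
\end{equation}

\subsection{$\B$ as an $N$-th power}

Define an operator $\widehat M$ on $\bigwedge\CC^N\otimes\CW^*$ as the identity in degree zero and, in degree $k$, by
\begin{equation}\label{hat}
\widehat M\big(e_{j_1}\wedge\dots\wedge e_{j_k}\otimes\bra\psi\big)=\sum_{i_1,\dots,i_k}e_{i_1}\wedge\dots\wedge e_{i_k}\otimes\bra\psi M_{i_1j_1}(u+k-1)\cdots M_{i_kj_k}(u)\,.
\end{equation}
Its matrix elements are the quantum minors at $u+k-1$. Hence it is well defined, and the Cauchy-Binet formula reads $\widehat{M'M}=\widehat{M'}\,\widehat M$.

Let $G$ act multiplicatively on the exterior algebra, and put $\epsilon(w)=e_1\wedge Gw$. By \eqref{twist} we have $\epsilon(e_J)=e_1\wedge e_{J+1}$, which vanishes if $N\in J$. The nested sum \eqref{Bdef} therefore takes the form
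\begin{equation}\label{power}
\boxed{\ (\widehat M\epsilon)^N\big(1\otimes\bra\psi\big)=e_1\wedge\dots\wedge e_N\otimes\bra\psi\tB[M]\ }
\end{equation}

\subsection{Moving a site through the twist}

\noindent{\it Proposition 1}: If $\bra\Psi$ avoids $1$, then
\begin{equation}\label{cyclic}
\boxed{\ \bra\Psi G_U\,\tB[\CL M]=f_\mu(u)\,\bra\Psi\tB[M\CL]\,G_U\ }
\end{equation}

\noindent{\it Proof}: Let $g$ denote right multiplication of covectors by $G_U$. It commutes with $\widehat M$. The $\GL(N)$ invariance of $\CL$ says that $(\CL G)_{ij}\,G_U=G_U\,(G\CL)_{ij}$, and by continuity this also holds for singular $G$. Applying it to each factor in \eqref{hat} gives
\begin{equation}\label{inv}
g\,\widehat\CL\,G=G\,\widehat\CL\,g\,.
\end{equation}
Let $\mathcal K$ be the tensor product of $\bigwedge\CC^N$ with the space of covectors that avoid $1$. For $\xi\in\mathcal K$, the first property in \eqref{avoid} gives
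\begin{equation}\label{wedge}
\widehat\CL(e_1\wedge\xi)=e_1\wedge\widehat\CL\xi\,.
\end{equation}
Only entries $\CL_{ij}$ with $i\neq1$ survive the product with $e_1$. By the second property in \eqref{avoid}, the right-hand side thus lies in $\mathcal K$. Hence $\widehat M\widehat\CL\epsilon$ preserves $\mathcal K$.

Together, \eqref{inv} and \eqref{wedge} give $g\,\widehat\CL\,\epsilon=\epsilon\,\widehat\CL\,g$ on $\mathcal K$. Using this $N$ times and regrouping the factors, we obtain
\[
\widehat\CL\,g\,(\widehat M\widehat\CL\epsilon)^N=\widehat\CL\,(\widehat M\epsilon\widehat\CL)^N g=(\widehat\CL\widehat M\epsilon)^N\,\widehat\CL\,g\qquad\text{on }\mathcal K\,.
\]
Apply this to $1\otimes\bra\Psi$. The leftmost $\widehat\CL$ in the first expression acts in degree $N$, where it equals $f_\mu$. The rightmost $\widehat\CL$ in the last expression acts in degree $0$, where it equals $1$. By \eqref{power}, the result is \eqref{cyclic}. \qed

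\section{Separation of variables}

\subsection{Independence of the twist and of the rank}\label{sec:rank}

Realise $\CV$ inside $(\CC^N)^{\otimes AS}$ as the image of a primitive idempotent, the same one for all $N$. Then $\CH\subset(\CC^N)^{\otimes n}$, where
\[
n=LAS\,.
\]
We extend covectors from $\CH$ to $(\CC^N)^{\otimes n}$ by composing with these idempotents, which commute with $T(u)$.

Next, identify the covector $\bra i$ on the $\ell$-th tensor factor with the monomial $t_\ell^{N-i}$, and do the same in the auxiliary spaces. Covectors become polynomials, and permutations of tensor factors permute the variables. By \eqref{twist}, $G$ sends $t^d$ to $t^{d+1}$ whenever $d\le N-2$. The covector $\bra0$ involves only the last $A$ indices. It is therefore a non-zero polynomial of degree at most $A-1$ in each variable, and we may take it to be the same polynomial for all $N$.

Grouping the factors of $T_U$ by sites gives
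\begin{equation}\label{sites}
T_U(v)\Pi=R_L(v-\theta_L)\cdots R_1(v-\theta_1)\,,\qquad R_\alpha(v)=(v+c_m-\CP_{m\alpha})\cdots(v+c_1-\CP_{1\alpha})\,\Pi\,.
\end{equation}
Here $\CP_{k\alpha}=\sum_\ell P_{k\ell}$, where $k$ is an auxiliary space and $\ell$ runs over the tensor factors of site $\alpha$.

We need the value $R_\alpha(0)$. Let $D_k=\sum P_{1\ell_1}\cdots P_{k\ell_k}$, summed over \emph{distinct} factors $\ell_1,\dots,\ell_k$ of site $\alpha$. In the product $\CP_{k\alpha}D_{k-1}$, separate the terms in which $\ell$ coincides with some $\ell_l$. This gives
\[
\CP_{k\alpha}D_{k-1}=D_k+D_{k-1}\sum_{l<k}P_{lk}\,.
\]
Thus $(c_k-\CP_{k\alpha})D_{k-1}\Pi=-D_k\Pi$, and so
\begin{equation}\label{Capelli}
R_\alpha(0)=(-1)^mD_m\Pi\,.
\end{equation}
This is the higher Capelli identity of Okounkov and Nazarov \cite{Ok,Naz} in tensor form. It says that $R_\alpha(0)$ exchanges \emph{every} auxiliary variable with a variable of site $\alpha$.

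Since $D_m$ commutes with permutations of the auxiliary spaces, we can also write
\[
D_m\Pi=\Pi D_m=\sum P_{1\ell_1}\cdots P_{m\ell_m}\,\Pi_{\ell_1\dots\ell_m}\,,
\]
where the last idempotent acts on $m$ factors of the site. By the branching rule for symmetric groups, it annihilates $\CV$ unless $\mu\subseteq(S^A)$. For $m>AS$ the sum is empty. Hence
\begin{equation}\label{vanish}
\T_\mu(\theta_\alpha)=0\qquad\text{unless }\mu\subseteq(S^A)\,.
\end{equation}

For $0\le\alpha\le L$, let $\CF_{d,\alpha}\subset\CH^*$ consist of the polynomials which have degree at most $d$ in each variable of the sites $1,\dots,\alpha$, and degree at most $d+1$ in each remaining variable.

\medskip
\noindent{\it Proposition 2}: Let $d\le N-2$, $\alpha\ge1$ and $\bra\psi\in\CF_{d,\alpha}$.
\begin{enumerate}
\item[(i)] For any auxiliary covector $\bra\phi$, the polynomial $(\bra\phi\otimes\bra\psi)\,T_U(\theta_\alpha)\Pi$ has degree at most $d$ in each auxiliary variable and in each variable of the sites $1,\dots,\alpha-1$.
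\item[(ii)] The polynomial $\bra\psi\T_\mu(\theta_\alpha)$ lies in $\CF_{d,\alpha-1}$. It depends neither on the $z_i$ nor on $N\ge d+2$.
\end{enumerate}

\noindent{\it Proof}: Apply the factors of \eqref{sites} from left to right. The factors $R_L,\dots,R_{\alpha+1}$ do not touch the sites $1,\dots,\alpha$. By \eqref{Capelli}, $R_\alpha(0)$ then replaces all auxiliary exponents by exponents taken from site $\alpha$, and these are at most $d$. The remaining factors only permute exponents among the auxiliary spaces and the sites $1,\dots,\alpha-1$, where all exponents are now at most $d$. This proves (i).

To compute $\bra\psi\T_\mu(\theta_\alpha)$, we apply $G^{\otimes m}$ to the polynomial in (i), take the coefficient of $\bra\phi$, and sum over auxiliary monomials $\bra\phi$. By (i), $G^{\otimes m}$ just raises each auxiliary exponent by one. So the $z_i$ do not appear, and only monomials $\bra\phi$ with all exponents at most $d+1$ contribute. This set of monomials is the same for all $N\ge d+2$. Moreover, $T_U(\theta_\alpha)\Pi$ is a linear combination of permutations whose coefficients do not involve $N$. The result is therefore independent of $N$ and has all exponents at most $d+1$. Together with (i), this proves (ii). \qed

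\medskip
Now build $\bra\Lambda$, starting from $\bra0\in\CF_{A-1,L}$. Since the transfer matrices commute, we may apply them in $N-A$ rounds, each in the order $\alpha=L,L-1,\dots,1$. One round takes $\CF_{d,L}$ into $\CF_{d,0}=\CF_{d+1,L}$. The rounds have $d=A-1,\dots,N-2$, so Proposition 2 applies at every step. This proves (a), and also that
\begin{equation}\label{stable}
\text{the product \eqref{Lambda} gives the same polynomial in every rank $N'\ge N$.}
\end{equation}

\subsection{Commutation of $\B$ with $\T_\mu$}

Let $\bra\psi$ be as in Proposition 2, let $\mu\subseteq(S^A)$, and put $\theta=\theta_\alpha$ in \eqref{Lax}. We claim that
\begin{equation}\label{TB}
\boxed{\ \bra\psi\T_\mu(\theta)\,\B(u)=f_\mu(u)\,\bra\psi\B(u)\,\T_\mu(\theta)\ }
\end{equation}
This relation, and the fact that the index $1$ is the only obstruction to it, were discovered in \cite{RV1}. We derive it by regarding the auxiliary space as a site which is created together with its dual, carried around the chain, and then annihilated.

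\medskip
\noindent{\it Proof}: Let $\bar\CL_{ij}=((\CL^{-1})_{ij})^t$, an RTT matrix on $U^*$. Let $\ket\omega$ be the canonical vector of $U^*\otimes U$, and let $\bra\omega$ be the canonical pairing. For any operator $O$ on $U$ we have $\bra\omega O\ket\omega=\tr O$. Also, $O^t$ and $O$ act in the same way on $\ket\omega$ and on $\bra\omega$. Therefore
\begin{equation}\label{omega}
(\CL\bar\CL)_{ij}\ket\omega=\delta_{ij}\ket\omega\,,\qquad\bra\omega(\bar\CL\CL)_{ij}=\delta_{ij}\bra\omega\,.
\end{equation}
Write $T_U=T_U(\theta)$. The RTT relation, used $m$ times together with \eqref{fusion}, gives
\begin{equation}\label{RTTU}
T_U\,(T\CL)_{ij}=(\CL T)_{ij}\,T_U\,.
\end{equation}
The index $1$ corresponds to the exponent $N-1$, so the covector $\bra{\omega,\psi}T_U$ avoids $1$ by Proposition 2(i). Since $\tB[M]$ is a polynomial in the entries of $M$, we obtain
\begin{align*}
\bra\psi\T_\mu(\theta)\,\tB[T]&=\bra{\omega,\psi}T_U\,G_U\,\tB[\CL\bar\CL T]\ket\omega&&\text{by \eqref{omega}}\\
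&=f_\mu\bra{\omega,\psi}T_U\,\tB[\bar\CL T\CL]\,G_U\ket\omega&&\text{by \eqref{cyclic} with }M=\bar\CL T\\
&=f_\mu\bra{\omega,\psi}\tB[\bar\CL\CL T]\,T_U\,G_U\ket\omega&&\text{by \eqref{RTTU}}\\
&=f_\mu\bra\psi\tB[T]\,\T_\mu(\theta)&&\text{by \eqref{omega}}\,.
\end{align*}
It remains to cancel the scalar $\qdet T(u+N-1)$. \qed

\medskip
The vacuum satisfies $\bra0T_{ij}=0$ for $i>j$, and $\bra0T_{jj}(u)=\kappa_j(u)\bra0$. Here $\kappa_j(u)=Q_\theta(u)$ for $j\le N-A$, and $\kappa_j(u)=Q_\theta(u-S)$ otherwise. Reading \eqref{Bdef} from left to right, we see that only the term with $J_k=\{1,\dots,k\}$ for all $k$ survives on $\bra0$. Thus
\[
\bra0\B(u)=\prod_{1\le j\le k\le N-1}\kappa_j(u+k-j)\,\bra0=\beta(u)\prod_{j=1}^AQ_\theta(u+j-1)^{N-A}\,\bra0\,.
\]
Now apply the transfer matrices in the order used in section \ref{sec:rank}. By \eqref{TB}, the operator $\T_{\mu_k^\alpha}(\theta_\alpha)$ replaces one factor $\prod_j(u-\theta_\alpha+j-1)$ of the eigenvalue by $\prod_j(u-x^\alpha_{kj})$. This proves (b).

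\subsection{Transfer matrices as Pl\"ucker coordinates}

Fix $\theta=\theta_\alpha$. We record two consequences of \eqref{CBR}. The first is a version of the known Grassmannian interpretation of the fusion relations \cite{LWZ}.

Let $C$ be the lower unitriangular matrix, with rows and columns labelled by $1-A,\dots,S$, given by
\begin{equation}\label{Cmat}
C_{sr}=\delta_{sr}\quad(s\le0)\,,\qquad C_{sr}=(-1)^{s-r}\,\T_{s-r}(\theta+s-1)\quad(s\ge1)\,.
\end{equation}
Its entries commute. The first $A$ columns of $C^{-1}$ form a matrix $\binom{\mathbf 1}{Y^\alpha}$, where $Y^\alpha$ has size $S\times A$.

For $\mu\subseteq(S^A)$, let $\Delta_\mu$ denote the maximal minor of an $(A+S)\times A$ matrix in the rows $\{\mu_j-j+1\}_{j\le A}$, taken in increasing order. The complementary set of labels is $\{j-\mu_j'\}_{j\le S}$, see \cite[I.(1.7)]{Mac}. Jacobi's formula for the minors of an inverse matrix, followed by \eqref{CBR}, gives
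\begin{equation}\label{Plucker}
\Delta_\mu\binom{\mathbf 1}{Y^\alpha}=(-1)^{|\mu|}\det_{1\le i,j\le S}C_{i,\,j-\mu_j'}=\T_\mu(\theta_\alpha)\,.
\end{equation}

For the second consequence, take a hook of any width $s\ge1$ and any height $h\ge1$. Expanding \eqref{CBR} along its first column gives
\begin{equation}\label{hook}
\T_{(s,1^{h-1})}(\theta)=(-1)^{s-1}\,\T_{h+s-1}(\theta+s-1)+\sum_{i=1}^{s-1}K_i\,\T_{h+i-1}(\theta+i-1)\,.
\end{equation}
The cofactors $K_i$ are polynomials in values of $\T_1,\dots,\T_{s-1}$, with coefficients independent of $N$. For $h>A$ the left-hand side vanishes by \eqref{vanish}. Induction on $s$ then shows that
\begin{equation}\label{zeros}
\T_a(\theta+s-1)=0\qquad\text{for } s\ge1\,,\ a\ge A+s\,.
\end{equation}

\subsection{The $\bra\Lambda$-basis}

Since there are $\dim\CH$ covectors $\bra\Lambda$, it suffices to prove that they are linearly independent. Suppose that $\sum_\Lambda c_\Lambda\bra\Lambda=0$, with some $c_\Lambda\ne0$. Let $y=(y^1,\dots,y^L)$ be $S\times A$ matrices of indeterminates, so that there are $n$ indeterminates in total. Put
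\[
F(y)=\sum_\Lambda c_\Lambda\prod_{\alpha,k}\Delta_{\mu_k^\alpha}\binom{\mathbf 1}{y^\alpha}\,.
\]
By (a) we may set all $z_i=0$. Write $Y=(Y^1,\dots,Y^L)$. By \eqref{stable} and \eqref{Plucker},
\begin{equation}\label{FY}
\bra0F(Y)=0\qquad\text{in every rank }N'\ge N\,.
\end{equation}

\paragraph{The polynomial $F$ is not zero.} This is the classical independence of standard monomials, whose proof we recall. Order the entries of a generic $(A+S)\times A$ matrix lexicographically, row by row. The leading term of each maximal minor is then its diagonal. So the leading term of $\prod_k\Delta_{\mu_k}$ records, for each $j$, the multiset $\{\mu_{kj}\}_k$. These multisets determine the chain $\mu_1\subseteq\dots\subseteq\mu_{N-A}$, and hence the products are linearly independent. Under right multiplication by $\GL(A)$ they all scale by the same factor, so they remain independent on the matrices $\binom{\mathbf 1}{y^\alpha}$. Different sites use different variables, and therefore $F\neq0$.

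\paragraph{Power sums are polynomials in $Y$.} When all $z_i=0$, we have $\T_a=\sum_J T\mnr{J}{J+1}$, summed over the $a$-element subsets of $\{1,\dots,N'-1\}$. Let $\pi^\CH$ denote the action of the Lie algebra on the whole chain, so that
\[
T_{ij}(u)=\delta_{ij}Q_\theta(u)-u^{L-1}\pi^\CH(E_{ji})+O(u^{L-2})\,.
\]
For $a\ge1$, every term of $T\mnr{J}{J+1}$ contains an off-diagonal factor. A term with only one such factor occurs only for $J=\{i,\dots,i+a-1\}$. That factor is $T_{i,i+a}$, and the sign of the term is $(-1)^{a-1}$. Since $\sum_iE_{i+a,i}=G^a$, we get
\begin{equation}\label{leading}
\T_a(u)=(-1)^a\,\pi^\CH(G^a)\,u^{aL-1}+\text{lower powers of }u\,.
\end{equation}
On covectors, $\pi^\CH(G^a)$ is multiplication by the power sum $p_a=t_1^a+\dots+t_n^a$, modulo $t_1^{N'},\dots,t_n^{N'}$.

We claim that every coefficient of $\T_a(u)$ is a polynomial in the entries of $Y$, and that this polynomial can be chosen independently of $N'$. We use induction on $a$. By \eqref{leading}, $\T_a(u)$ has degree less than $aL$. It is therefore recovered by Lagrange interpolation from its values at the $aL$ points $\theta_\alpha+s-1$ with $1\le s\le a$, which are distinct by \eqref{generic}. Formula \eqref{hook} with $h=a-s+1$ expresses each of these values through a hook transfer matrix at $\theta_\alpha$ and values of $\T_b$ with $b<a$. By \eqref{vanish} and \eqref{Plucker}, the hook is either zero or a minor of $\binom{\mathbf 1}{Y^\alpha}$. This proves the claim.

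In particular, there are polynomials $F_1(y),\dots,F_n(y)$ such that
\begin{equation}\label{Fa}
F_a(Y)=\pi^\CH(G^a)\qquad\text{in every rank }N'\ge N\,.
\end{equation}

\paragraph{The contradiction.} The $n+1$ polynomials $F,F_1,\dots,F_n$ depend on only $n$ variables. So they satisfy a non-trivial polynomial relation
\[
\sum_{r\ge0}F^r\,H_r(F_1,\dots,F_n)=0\,.
\]
Since $F\ne0$, we may divide by a power of $F$ and assume that $H_0$ is not the zero polynomial. Substitute the commuting operators $Y$ for $y$, and apply the result to $\bra0$. The terms with $r\ge1$ vanish by \eqref{FY}. By \eqref{Fa}, what remains is
\[
H_0(p_1,\dots,p_n)\,\bra0\equiv0\pmod{t_1^{N'},\dots,t_n^{N'}}\qquad\text{for every }N'\ge N\,.
\]
The left-hand side is a fixed polynomial in $t_1,\dots,t_n$. It is non-zero, because $p_1,\dots,p_n$ are algebraically independent. So the congruence fails for large $N'$, and (c) is proved. \qed

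\medskip
We may now define the separated variables by $\bra\Lambda X^\alpha_{kj}=x^\alpha_{kj}\bra\Lambda$. They commute, their joint spectrum is simple, and by (b)
\begin{equation}\label{BX}
\B(u)=\beta(u)\prod_{\alpha,k,j}(u-X^\alpha_{kj})\,.
\end{equation}
In particular, $\B(u)$ is diagonalisable and $[\B(u),\B(v)]=0$.

\subsection{Wave functions}

For a common eigenvector $\ket\tau$, the definition \eqref{Lambda} gives
\begin{equation}\label{factor}
\braket{\Lambda|\tau}=\prod_{\alpha,k}\T^\tau_{\mu_k^\alpha}(\theta_\alpha)\,\braket{0|\tau}\,.
\end{equation}
Hence $\braket{0|\tau}\ne0$ by (c), and we normalise it to $1$.

Fix $\theta=\theta_\alpha$, and replace the entries of $C$ and $Y^\alpha$ by their eigenvalues on $\ket\tau$. For integers $r\le S$, define $\gamma_r$ by $\gamma_0=1$ and $\gamma_{r}=Q_\theta(\theta+r-1-S)\,\gamma_{r-1}$. These numbers are well defined and non-zero by \eqref{generic}. Form the matrix
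\[
\mathsf Q_{ri}=\gamma_r\,\hat q_i(\theta+r)\,,\qquad 1-A\le r\le S\,,\quad i\in I\,.
\]
At $u=\theta+s-1$ with $1\le s\le S$, no denominator in the Baxter equation \eqref{Baxter} vanishes. After multiplication by $\gamma_s$, the equation reads
\[
\sum_a(-1)^a\,\T^\tau_a(\theta+s-1)\,\gamma_{s-a}\,\hat q_i(\theta+s-a)=0\,.
\]
The terms with $s-a\le-A$ drop out by \eqref{zeros}. So these equations say that the last $S$ rows of $C\mathsf Q$ vanish. It follows that $\mathsf Q=\binom{\mathbf 1}{Y^\alpha}\mathsf Q_0$, where $\mathsf Q_0$ is the top $A\times A$ block of $\mathsf Q$.

Taking minors and using \eqref{Plucker}, we get $\Delta_\mu(\mathsf Q)=\T^\tau_\mu(\theta)\,\Delta_\varnothing(\mathsf Q)$. Since $\prod_j\gamma_{\mu_j-j+1}/\gamma_{1-j}=\Phi_\mu(\theta)$, this is
\begin{equation}
\boxed{\ \T_\mu^\tau(\theta)\,\hat q_I(\theta)=\Phi_\mu(\theta)\det_{i\in I,\,1\le j\le A}\hat q_i(\theta+\mu_j-j+1)\ }
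\end{equation}
Substitution into \eqref{factor} gives \eqref{wave}. This proves (d) and completes the proof of the theorem. \qed

\paragraph{Generating the eigenvectors.} We also recover the formulae of \cite{RV1} that create $\ket\tau$ from a ferromagnetic vacuum. Let the $z_i$ be distinct and non-zero, and let $I'\subset\{1,\dots,N\}$ have $A$ elements. Pass to an eigenbasis of $G$, numbered so that $I'$ comes last, and let $\ket{\Omega_{I'}}$ be the lowest-weight vector in this frame. There $T_{ij}\ket{\Omega_{I'}}=0$ for $i<j$, and $T_{jj}\ket{\Omega_{I'}}=\kappa_j\ket{\Omega_{I'}}$. Hence $\ket{\Omega_{I'}}$ is an eigenvector of $\T_a(u)$, with eigenvalue
\[
\sum_{j_1<\dots<j_a}\ \prod_{r=1}^az_{j_r}\kappa_{j_r}(u-r+1)\,.
\]
Its Baxter equation therefore factorises:
\[
\Big(1-\frac{z_1\kappa_1(u)}{Q_\theta(u-S)}\,e^{-\partial_u}\Big)\cdots\Big(1-\frac{z_N\kappa_N(u)}{Q_\theta(u-S)}\,e^{-\partial_u}\Big)\,\hat q(u+1)=0\,.
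\]
The last $A$ factors are $1-z_ie^{-\partial_u}$ with $i\in I'$, so the corresponding functions $z_i^u$ are solutions. With $\braket{0|\Omega_{I'}}=1$, formula \eqref{wave} becomes a product of Schur polynomials, $\braket{\mathbf x|\Omega_{I'}}=\prod_{\alpha,k}\chi_{\mu_k^\alpha}(z_{I'})$.

Comparing components in the basis $\bra{\mathbf x}$, we find, whenever the denominators are non-zero,
\begin{equation}
\ket\tau=\prod_{\alpha,k}\frac{\det_{i\in I,\,1\le j\le A}\hat q_i(X^\alpha_{kj})}{\chi_{\mu^\alpha_k}(z_{I'})\,\hat q_I(\theta_\alpha)}\,\ket{\Omega_{I'}}\,,
\end{equation}
where $\chi_{\mu_k^\alpha}(z_{I'})$ is understood as a diagonal operator. For $A=1$, take $I=I'=\{i\}$ and $\hat q_i=z_i^u\prod_r(u-u_r)$. The powers of $z_i$ cancel, and \eqref{BX} gives
\[
\ket\tau\propto\prod_r(\B/\beta)(u_r)\,\ket{\Omega_{i}}\,.
\]
This is the construction of eigenvectors conjectured in \cite{GLS} and derived in \cite{RV1}.

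\section{Conclusions and final remarks}

We have proved that the covectors \eqref{Lambda} form a twist-independent eigenbasis of $\B$, labelled by Gelfand-Tsetlin patterns, in which the wave functions are given by \eqref{wave}. The argument is uniform in $N$, $L$, $A$ and $S$. Degeneracies of $\B$ cause no difficulty, because $\B$ plays no part in the proof of linear independence. Condition \eqref{generic} is not needed for (a) and (b), and it enters (c) only by making the interpolation points distinct.

The proof of (c) was suggested by a picture known for the Gaudin model. There, Mukhin, Tarasov and Varchenko \cite{MTV2} identified the Bethe algebra, acting on polynomial-valued tensors, with the coordinate ring of a Schubert cell. Karp and Purbhoo \cite{KP} later realised the Pl\"ucker coordinates in the group algebra of the symmetric group. We use neither result, since counting variables is enough here.

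That count is where the rectangular shape matters: the matrices $Y^\alpha$ have exactly as many entries as the chain has tensor factors. We have not treated non-rectangular representations, for which the spectrum of $\B$ is found in \cite{RV1} and the basis in \cite{RV2}. Proposition 1 holds for an arbitrary RTT matrix $M$, so it may also be of use in that setting.

\end{document}
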